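\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Global Structure of the Pure Monopole-Quadrupole Metric\\
and of Static Metrics with Finitely Many Multipoles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The static axisymmetric vacuum solutions with finitely many Geroch moments
have been known as series that converge near infinity. We sum these series to
a single integral, which defines an analytic metric on a domain bounded by an
explicit algebraic curve. Except in the Schwarzschild case, the whole boundary
of this domain, apart from two regular half-axes and a countable set of points,
is a naked curvature singularity. For the solution whose only moments are the
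mass $M$ and the quadrupole $Q$, we prove that Weyl coordinates are global if
and only if $-2/45\le Q/M^3\le 196/1215$. In this range the Weyl potential is
that of a rod, whose length and density we compute. Outside it, the spacetime
covers the Weyl half-plane three times and is branched along two circles on
which the geometry is regular. We also find the exact radius of convergence of
the Weyl series for every $Q$.
\end{abstract}

\section{Introduction}

The exterior field of a static body is characterized invariantly by the
multipole moments ${\cal M}_n$ of Geroch and Hansen \cite{Geroch,Hansen}. In
Newtonian gravity, a field with finitely many moments is an elementary function
with one singular point. In general relativity, the corresponding fields are
difficult to obtain, even when only the mass and the quadrupole are present.

Frutos-Alfaro, Quevedo and S\'anchez \cite{FQS} compared the quadrupolar
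metrics of Erez and Rosen, Gutsunaev and Manko, Manko, Hern\'andez-Pastora and
Mart\'{\i}n, and the Zipoy-Voorhees or $q$-metric. They tested asymptotic
flatness, elementary flatness and curvature regularity, and found that these
metrics agree up to the quadrupole and differ beyond it. Each of them carries
higher moments, as does the simple alternative proposed later by Mej\'{\i}a,
Manko and Ruiz \cite{MMR}. It is remarked in \cite{FQS} that the higher moments
can be removed one after another. The limit of this process is the pure
monopole-quadrupole (MQ) solution, which is not analyzed there.

The MQ solution was introduced in 1994 by Hern\'andez-Pastora and Mart\'{\i}n
\cite{HM} as a series with conjectured coefficients. In 2005, B\"ackdahl and
Herberthson \cite{BH}, building on \cite{Herb04}, proved the conjecture and
obtained a series for any finite set of moments, with a sufficient condition
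for convergence near infinity. They pointed out that integral representations
would be very useful for the further study of these solutions. The later
existence theorems for stationary and for non-axisymmetric fields
\cite{Back07,Herb09} are also local at infinity. Hern\'andez-Pastora \cite{HP13}
described the solutions linearized in the higher moments by a rod with a point
mass at each end. The infinite-redshift surface of the MQ solution was studied
in \cite{HPH,HP19} in coordinates that are themselves given by series, and
\cite{HP19} records that the sum of the MQ series had not been found. Israel's
theorem \cite{Israel} excludes a completely regular horizon, but it does not say
how far these solutions extend or where they are singular.

In the present work we answer these questions for every finite set of
axisymmetric moments, with no smallness assumption. Our starting point is the
local relation of \cite{BH} between Weyl and Geroch moments. We use its
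auxiliary variable as a complex coordinate on the meridional plane, and solve
the field equation by Riemann's method, as is done for colliding plane waves
\cite{Szekeres,HE}. To our knowledge, the resulting formula and the global
results derived from it are new.

Section \ref{sec:gen} contains the field equations and the result of \cite{BH}
that we use. In Sec.~\ref{sec:metric} we construct the metric. In
Sec.~\ref{sec:cond} we show that it has the prescribed moments and a regular
axis, and we locate its singularities. Section \ref{sec:mq} treats the MQ
solution, and Sec.~\ref{sec:con} summarizes the results. The longer estimates
are given in the appendices.

\section{General properties of solutions with prescribed moments}
\label{sec:gen}

We write the static axisymmetric line element as \cite{Weyl}
\be
\label{weyl}
ds^2=e^{2\psi}dt^2-e^{-2\psi}\left[e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\varphi^2\right].
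\ee
In vacuum, $\psi$ is an axisymmetric harmonic function in flat space, and
$\gamma_\rho=\rho(\psi_\rho^2-\psi_z^2)$, $\gamma_z=2\rho\psi_\rho\psi_z$. With
$\zeta=z+i\rho=Re^{i\theta}$ and $\eta=\bar\zeta$, these equations become
\be
\label{field}
2(\zeta-\eta)\psi_{\zeta\eta}=\psi_\zeta-\psi_\eta\ ,\qquad
\gamma_\zeta=(\zeta-\eta)\psi_\zeta^2\ .
\ee
Near infinity an asymptotically flat solution is given by the Weyl series
\be
\label{series}
\psi=-\sum_{n=0}^\infty\frac{a_n}{R^{n+1}}P_n(\cos\theta)\ .
\ee

We normalize the Geroch moments as in \cite{FQS}, so that ${\cal M}_n=a_n$ in
the linear approximation, and refer them to the origin $z=0$. Suppose that
${\cal M}_N\ne0$ and ${\cal M}_n=0$ for $n>N$. Define
\be
\label{wWf}
w(u)=\sum_{n=0}^N\frac{(2n+1)!!}{n!}{\cal M}_nu^n,\quad
W(u)=2\int_0^u\sigma w(\sigma)^2d\sigma,\quad
f(u)=\frac1{2u}+\int_0^u\frac{W(\sigma)}{2\sigma^2}\,d\sigma .
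\ee
Thus $f$ is $1/(2u)$ plus a real polynomial. If $w_N$ is the leading coefficient
of $w$, then
\be
\label{fprime}
f'=\frac{W-1}{2u^2}\ ,\qquad f\sim cu^p\quad(u\to\infty)\ ,\qquad
p=2N+1\ ,\quad c=\frac{w_N^2}{2(N+1)p}\ .
\ee

B\"ackdahl and Herberthson proved that the Weyl coefficients of the solution
with these moments are determined by the following identity of series,
convergent for small $u$:
\[
\sum_{n=0}^\infty\frac{(2n-1)!!}{n!}a_n\tau^{n+1/2}
=\sum_{n=0}^N\frac{(2n-1)!!}{n!}{\cal M}_nu^{n+1/2}\ ,\qquad \tau=\frac1{2f(u)}\ .
\]
This is the content of Theorem 1, Lemma 2 and Theorem 3 of \cite{BH}, with their
translation constant set to zero. Their $r$, $\rho$ and $m_n$ are our $\tau$,
$u$ and $(2n-1)!!\,{\cal M}_n$. We will use the differentiated form
\be
\label{BH}
\sum_{n=0}^\infty\frac{(2n+1)!!}{n!}a_n\tau^{n-1/2}\,d\tau=w(u)\,u^{-1/2}\,du\ .
\ee

To detect singularities we use the Kretschmann scalar $K$. In a static vacuum,
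$K=8E_{ij}E^{ij}$, where $E_{ij}=e^{-\psi}\nabla_i\nabla_je^\psi$ is computed
with the spatial metric. The orthonormal $\varphi\varphi$ component of $E$ is
$\nabla\ln(\rho e^{-\psi})\cdot\nabla\psi$. Keeping this component alone gives
\be
\label{Kbound}
K\ \ge\ 8\,e^{4(\psi-\gamma)}\left(\frac{\psi_\rho}{\rho}-\psi_\rho^2-\psi_z^2\right)^2 .
\ee

\section{Static vacuum metrics with finitely many multipoles}
\label{sec:metric}

We now let $u$ be complex and relate it to the Weyl coordinates by
\be
\label{coord}
z+i\rho=f(u)\ .
\ee
Let $\Omega=\{u:\ \Im u<0,\ \Im f(u)>0\}$. This set contains a small half-disc
centered at $u=0$, which represents spatial infinity. We denote by $D$ the
connected component of $\Omega$ containing that half-disc.

Every component of $\Omega$ is simply connected, by the minimum principle for
$\Im f$. On its boundary $f$ is real or infinite, so $f$ maps it properly onto
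the half-plane $\rho>0$. By the Riemann-Hurwitz formula, the degree of this map
is one plus the number of zeros of $f'$ in the component, counted with
multiplicity. For large $R$, the equation $f(u)=iR$ has one small root and $N$
large roots with $\Im u<0$. Hence the degrees of all the components add up to
$N+1$. We denote the degree of $D$ by $d$.

For $a$ and $b$ in the upper half-plane, define
\be
\label{kernel}
\kappa(a,b)=\frac2\pi\int_0^{\pi/2}\frac{d\alpha}{\sqrt{a\cos^2\alpha+b\sin^2\alpha}}
=\frac{2}{\pi\sqrt a}\,{\bf K}\!\left(1-\frac ba\right).
\ee
Here ${\bf K}(m)$ is the complete elliptic integral with parameter $m$, and the
square roots are principal. We have
\be
\label{kbound}
\kappa(b,b)=b^{-1/2}\ ,\qquad |\kappa(a,b)|\le\min(\Im a,\Im b)^{-1/2}\ .
\ee
Put $g(\sigma)=w(\sigma)/\sqrt{2\sigma}$. For $u\in D$ and $\bar v\in D$, we set
\be
\label{main}
I(u,v)=\int_0^u g(\sigma)\,\kappa\big(f(\sigma)-f(v),\,f(u)-f(v)\big)\,d\sigma\ ,
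\qquad
\psi=2\Im I(u,\bar u)\ ,
\ee
where the path runs in $D$. Both arguments of $\kappa$ have imaginary part at
least $|\Im f(v)|$. The integral therefore converges, is independent of the path
and is holomorphic in $(u,v)$. In particular, $\psi$ is real analytic on all of
$D$.

Let us verify the field equation. The kernel satisfies
\be
\label{kid}
2(a-b)\kappa_{ab}=\kappa_a-\kappa_b\ ,\qquad
a\kappa_{ab}+b\kappa_{bb}=-\tfrac32\kappa_b\ .
\ee
The first identity follows by integrating the $\alpha$-derivative of
$\sin\alpha\cos\alpha\,(a\cos^2\alpha+b\sin^2\alpha)^{-3/2}$, and the second by
homogeneity. Together they give
$-2b(\kappa_{ab}+\kappa_{bb})=\kappa_a+2\kappa_b$. This says that
$\kappa(\zeta'-\eta,\zeta-\eta)$ solves the first equation (\ref{field}) for
each fixed $\zeta'$. With $\zeta=f(u)$ and $\eta=f(v)$, that equation is
${\cal L}\psi=0$, where
\be
{\cal L}=2\big(f(u)-f(v)\big)\partial_u\partial_v-f'(v)\partial_u+f'(u)\partial_v\ .
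\ee
Thus only the upper limit in (\ref{main}) contributes to ${\cal L}I$. With
$b=f(u)-f(v)$, we find
\[
{\cal L}I=g(u)\left[2b\,\partial_v b^{-1/2}-f'(v)\,b^{-1/2}\right]=0\ .
\]
Since $f$ has real coefficients, the holomorphic function
$\Psi(u,v)=-i\big[I(u,v)-\overline{I(\bar v,\bar u)}\big]$ also satisfies
${\cal L}\Psi=0$, and $\psi=\Psi(u,\bar u)$.

We turn to the second metric function. With $\lambda=\gamma+\ln|1-W(u)|$, the
line element (\ref{weyl}) becomes
\be
\label{metric}
ds^2=e^{2\psi}dt^2-e^{-2\psi}\left[e^{2\lambda}\frac{|du|^2}{4|u|^4}
+(\Im f)^2d\varphi^2\right],
\ee
and the second equation (\ref{field}) reads
\be
\label{lambda}
\lambda_u=\frac{Z(u,\bar u)+g(u)^2}{f'(u)}\ ,\qquad
Z(u,v)=\big(f(u)-f(v)\big)\Psi_u^2\ .
\ee
If $d>1$, the denominator has zeros in $D$. We now show that the numerator
cancels them.

The equation ${\cal L}\Psi=0$ implies $Z_v=-f'(u)\Psi_u\Psi_v$. Consequently, for
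small $\epsilon>0$, the quotient $[Z(u,v)-Z(u,i\epsilon)]/f'(u)$ is holomorphic
for $u\in D$. Let $\epsilon\to0$, so that $-f(i\epsilon)=i/(2\epsilon)+O(\epsilon)$.
From (\ref{kbound}) and dominated convergence we obtain, locally uniformly in $u$,
\[
\sqrt{-f(i\epsilon)}\;I(u,i\epsilon)\to\int_0^ug\,d\sigma\ ,\qquad
I(-i\epsilon,\bar u)=O(\epsilon)\ .
\]
It follows that $\sqrt{-f(i\epsilon)}\,\Psi_u(u,i\epsilon)\to-ig(u)$ and
$Z(u,i\epsilon)\to-g(u)^2$, again locally uniformly. Hence, for every $v$, the
function $Z(u,v)+g(u)^2$ vanishes at each zero of $f'$ at least to the order of
that zero.

The one-form $2\Re(\lambda_u\,du)$ defined by (\ref{lambda}) is therefore
analytic on $D$. Away from the zeros of $f'$ it is closed, because $\psi$ is
harmonic, and by continuity it is closed everywhere. Since $D$ is simply
connected, it defines an analytic function $\lambda$. The Ricci tensor vanishes
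at the zeros of $f'$ by continuity as well.

We conclude that \emph{for every finite set of moments,
Eqs.~(\ref{main}), (\ref{metric}) and (\ref{lambda}) define an analytic vacuum
metric on the whole of $D$}. The zeros of $f'$ in $D$ are circles on which
$d\rho=0$. There $\gamma$ diverges, but only because the Weyl coordinates break
down. If we put $u=e^{-i\vartheta}/(2r)$, then
$|du|^2/(4|u|^4)=dr^2+r^2d\vartheta^2$. For $N=0$, $r$ is the isotropic radius of
the Schwarzschild metric and $D$ is the region $r>|{\cal M}_0|/2$.

\section{Physical conditions}
\label{sec:cond}

The boundary of $D$ lies on the algebraic curve $\Im f=0$. After removing $u=0$
and the zeros of $f'$, it consists of finitely many open analytic arcs. Along
each arc $\rho=0$, and $(\rho,z)$ are local coordinates. We write $u(z)$ for the
points of the arc.

On the real line, $W$ increases strictly from $0$ to $\infty$ as $u$ moves away
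from the origin in either direction. Hence $f'$ has exactly two real zeros,
$u_-<0<u_+$. It is negative between them and positive outside. The real arcs of
$\partial D$ are therefore $(u_-,0)$ and $(0,u_+)$. All other arcs lie in
$\Im u<0$, and we call them \emph{inner arcs}. There is at least one, since $D$
is not the whole lower half-plane.

The behavior near any arc is governed by the hyperelliptic integral
\be
\label{V}
V(z)=\int_0^{u(z)}\frac{w(\sigma)\,d\sigma}{\sqrt{H_z(\sigma)}}\ ,\qquad
H_z(\sigma)=2\sigma\big(f(\sigma)-z\big)\ .
\ee
Here $H_z$ is a polynomial of degree $p+1$, the path runs in $D$, and
$\sqrt{H_z(0)}=1$. In Appendix \ref{app:boundary} we show that, as $\rho\to0$,
\be
\label{boundary}
\psi=2\mu(z)\ln\rho+\psi_0(z)+o(1)\ ,\qquad \mu(z)=-\frac1\pi\Im V(z)\ ,
\ee
locally uniformly in $z$, with $\mu$ analytic and $\psi_0$ continuous. On the two
real arcs $\mu=0$, and on $(0,u_+)$ we have $\psi_0=-V$.

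We begin with asymptotic flatness. Near the real arcs $\psi$ is a bounded
harmonic function. A line is a removable set for such functions, so $\psi$ is
harmonic across $\rho=0$ there. For large positive $z$, substituting (\ref{BH})
into (\ref{V}) gives
\be
V(z)=\sum_{n=0}^\infty\frac{(2n+1)!!}{n!}a_n\int_0^{1/(2z)}
\frac{\tau^n\,d\tau}{\sqrt{1-2z\tau}}=\sum_{n=0}^\infty\frac{a_n}{z^{n+1}}\ .
\ee
An axisymmetric harmonic function is determined by its values on the axis.
Therefore \emph{Eq.~(\ref{main}) is the sum of the Weyl series of the solution
whose only moments are ${\cal M}_0,\dots,{\cal M}_N$}. We fix the constant in
$\lambda$ by requiring $\gamma\to0$ as $u\to0$. Since $\gamma_z=2\rho\psi_\rho\psi_z$
vanishes on the real arcs, $\gamma=0$ along both of them. They are thus two
half-axes on which elementary flatness holds.

We next study the curvature near an inner arc. Fix $z$. By (\ref{boundary}), the
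harmonic functions $\psi(\epsilon\rho',z+\epsilon z')-2\mu(z)\ln\epsilon$ of
$(\rho',z')$ converge to $2\mu(z)\ln\rho'+\psi_0(z)$ as $\epsilon\to0$, locally
uniformly in $\rho'>0$. Their derivatives then converge too, so that
$\rho\psi_\rho\to2\mu$ and $\rho\psi_z\to0$. It follows that
$\gamma=(4\mu^2+o(1))\ln\rho$. The bracket in (\ref{Kbound}) equals
$[2\mu(1-2\mu)+o(1)]/\rho^2$, and hence
\be
\label{Karc}
K\ \ge\ \rho^{-4(1-2\mu+4\mu^2)+o(1)}\ \longrightarrow\ \infty
\qquad\text{if}\quad\mu(z)\ne0,\tfrac12\ .
\ee
Along $z={\rm const}$, the proper length is $\int\rho^{4\mu^2-2\mu+o(1)}d\rho$, and
the time taken by a null curve is $\int\rho^{4\mu^2-4\mu+o(1)}d\rho$. Both are
finite, so this singularity lies at a finite distance and is naked.

The two excluded values are those of an axis and of a horizon. We now prove that,
for $N\ge1$, the function $\mu$ cannot be identically $0$ or $1/2$ on an inner
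arc. Joining the path in (\ref{V}) to its mirror image, we can write
\be
\label{period}
\mu(z)=\frac{i}{2\pi}\int_{\overline{u(z)}}^{u(z)}\frac{w\,d\sigma}{\sqrt{H_z}}\ .
\ee
The contour connects two \emph{distinct} roots of $H_z$ and avoids the others.
All roots are simple unless $z$ is one of the finitely many critical values of
$f$. Along any complex path in $z$ that avoids these values, we can deform the
contour with the roots and so continue (\ref{period}) analytically. Its endpoints
remain distinct roots.

Start at a noncritical $z$. Move the upper endpoint $u$ through the complex
plane, avoiding $0$ and the preimages of the critical values, and finally let it
tend to $0$ along the positive real axis. Then $z=f(u)\to+\infty$. With
$\sigma=(z/c)^{1/p}x$, Eq.~(\ref{fprime}) gives
\be
\label{limitform}
\frac{w\,d\sigma}{\sqrt{H_z}}\ \longrightarrow\
\pm\frac{pA\,x^Ndx}{\sqrt{x^{p+1}-x}}=\pm A\,d\ln X\ ,\qquad
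A=\sqrt{\frac{N+1}{2N+1}}\ ,
\ee
where $X=2x^p-1+2x^N\sqrt{x^{p+1}-x}$. The function $X$ never vanishes, since the
product of its two branches is $1$. The rescaled roots converge to the roots of
$x^{p+1}-x$, which are simple, so the integral converges to the integral of the
limiting form over a fixed contour. The upper endpoint tends to $x=0$, where
$X=-1$. The lower endpoint tends to a different root, so that $x^p=1$ and $X=1$.
The change in $\ln X$ is therefore an odd multiple of $i\pi$.

If $\mu$ were constant on the arc, it would thus equal $jA/2$ with $j$ odd. For
$N\ge1$ we have $1/2<A^2<1$, and this number is neither $0$ nor $1/2$. Only for
$N=0$ is $A=1$, which allows the Schwarzschild horizon. Since $\mu$ is analytic,
the points at which $\mu=0$ or $1/2$ are isolated in each inner arc.

Finally, if $d>1$, the domain $D$ contains $d-1$ unbounded sectors, in each of
which $R\to\infty$. They might seem to be further asymptotic regions. In Appendix
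\ref{app:ends} we show that, in such a sector and for each fixed $\theta\in(0,\pi)$,
\be
\label{Kend}
K\ \ge\ R^{\,16A^2-4+o(1)}\ \longrightarrow\ \infty\ ,
\ee
and that $R=\infty$ is reached in finite proper length and finite light travel
time.

We have thus established the following result. \emph{For $N\ge1$, the only
regular arcs of $\partial D$ are the two half-axes. Every inner arc is a naked
curvature singularity, except possibly on a discrete subset of the arc, and every
unbounded sector of $D$ ends in a naked curvature singularity. In particular, the
metric cannot be continued across any piece of an inner arc, and no such piece is
a regular horizon.}

\section{The monopole-quadrupole metric}
\label{sec:mq}

Let the only moments be ${\cal M}_0=M>0$ and ${\cal M}_2=Q\ne0$. The metric is
given by (\ref{main}), (\ref{metric}) and (\ref{lambda}) with
\be
w=M+\frac{15}2Qu^2\ ,\qquad
f=\frac1{2u}+\frac{M^2}2u+\frac54MQu^3+\frac{15}8Q^2u^5\ .
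\ee
In the coordinates $(r,\vartheta)$, the singular inner arcs lie on the curve
\be
\label{surface}
\frac{M^2}{4r^2}+\frac{5MQ}{32r^4}\frac{\sin3\vartheta}{\sin\vartheta}
+\frac{15Q^2}{256r^6}\frac{\sin5\vartheta}{\sin\vartheta}=1\ .
\ee
It is convenient to introduce
\be
q=\frac Q{M^3}\ ,\qquad k=\left(1+\frac{45}2q\right)^{1/3},\qquad S=\sqrt{1+k+k^2}\ ,
\ee
where the cube root is real. In the calculations we set $M=1$.

With $h=15q/2=(k^3-1)/3$, we have $w=1+hu^2$ and $W=(w^3-1)/(3h)$. The equation
$f'=0$ is then simply $w^3=k^3$. At a critical point, $w$ takes a value $\chi$
with $\chi^3=k^3$, and
\be
\label{crit}
u^2=\frac{\chi-1}h=\frac3{1+\chi+\chi^2}\ ,\qquad
f=\frac u{15}\,(3\chi^2+4\chi+8)\ .
\ee
The choice $\chi=k$ gives $u_\pm$. The half-axes are therefore $|z|>L$, where
\be
\label{L}
L=M\,\frac{3k^2+4k+8}{5\sqrt{3(1+k+k^2)}}\ .
\ee
For $k=0$ there are no other critical points, and so $d=1$. For $k\ne0$ there are
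exactly two in the lower half-plane, $u_c$ and $-\bar u_c$, where $u_c$
corresponds to $\chi=ke^{2\pi i/3}$. They are simple, and their images
$\zeta_c=f(u_c)$ and $-\bar\zeta_c$ have the same imaginary part.

Recall that the degrees of the components of $\Omega$ add up to three. If
$\Im\zeta_c\le0$, then $\Omega$ contains no critical point, every component has
degree one, and $d=1$. If $\Im\zeta_c>0$, it contains two. The Riemann-Hurwitz
count then leaves room for only one component, and $d=3$.

To find the sign of $\Im\zeta_c$, let $s={\rm sgn}(k-1)$. From (\ref{crit}),
\[
\frac{\Re u_c}{\Im u_c}=\frac{|u_c^2|+\Re u_c^2}{\Im u_c^2}=\frac{2sS-2-k}{\sqrt3\,k}\ ,
\qquad
3\chi^2+4\chi+8=8-2k-\frac32k^2+\frac{i\sqrt3}2k(4-3k)\ .
\]
Hence
\be
T\equiv15\,\frac{\Im\zeta_c}{\Im u_c}=4-k+s(4-3k)S\ ,
\ee
and $d=3$ precisely when $T<0$. The two terms of $T$ are compared by the identity
\be
\label{ident}
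(4-3k)^2S^2-(4-k)^2=3k^3(3k-5)\ .
\ee
For $k<1$ the first term is positive and the second is negative, so $T<0$ if and
only if $k<0$. For $1<k\le4/3$ we have $T>0$. For $4/3<k<4$, Eq.~(\ref{ident})
shows that $T<0$ if and only if $k>5/3$. For $k\ge4$, clearly $T<0$. Thus $d=1$
exactly for $0\le k\le5/3$.

We conclude that \emph{Weyl coordinates are global for the MQ solution if and
only if}
\be
\label{window}
-\frac2{45}\ \le\ \frac Q{M^3}\ \le\ \frac{196}{1215}\ .
\ee
\emph{For all other values, $D$ is a three-sheeted cover of the Weyl half-plane,
branched along two regular circles at $z+i\rho=\zeta_c$ and $-\bar\zeta_c$.} This
distinction is invariant, because $\rho$ is the product of the norms of the two
Killing vectors.

In Appendix \ref{app:rod} we show that, in the range (\ref{window}),
\be
\label{rod}
\psi=-\int_{-L}^L\frac{\mu(z')\,dz'}{\sqrt{\rho^2+(z-z')^2}}\ ,
\ee
with $\mu$ given by (\ref{period}), and that $\mu\to1/2$ at both ends if
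$q>-2/45$. The potential is that of an inhomogeneous rod with no point masses.
For comparison, the Zipoy-Voorhees metric with the same $M$ and $Q$ is generated
by a homogeneous rod of half-length $M\sqrt{1+3q}$, whereas
$L=M(1+\frac54q+O(q^2))$. As a check, displacing an end of density $1/2$ by
$5qM/4$ amounts, to first order, to adding a point mass $5qM/8$. Both this mass
and the end density $1/2$ agree with the linearized model of \cite{HP13}.

Let $R_c=\limsup|a_n|^{1/n}$. The series (\ref{series}) converges for $R>R_c$ and
diverges on the axis for $R<R_c$. We also prove in Appendix \ref{app:rod} that
\be
\label{Rc}
R_c=L\quad\text{for }q\ge-\frac2{45}\ ,\qquad
R_c=|\zeta_c|=M\sqrt{\frac{9k^4-12k^3-8k^2-32k+64}{75\,(1-k)\,S}}
\quad\text{for }q<-\frac2{45}\ .
\ee
In the second case, convergence is limited by circles on which the geometry is
regular. Table \ref{table} collects these results.

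\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Range of $q=Q/M^3$ & Sheets & Branch circles & Naked singularities & $R_c$\\
\hline
$q<-2/45$ & 3 & 2 & inner arcs, two ends & $|\zeta_c|$\\
$-2/45\le q\le196/1215$, $q\ne0$ & 1 & 0 & rod $|z|\le L$ & $L$\\
$q=0$ (Schwarzschild) & 1 & 0 & none & $M$\\
$q>196/1215$ & 3 & 2 & inner arcs, two ends & $L$\\
\hline
\end{tabular}
\caption{Global structure of the pure monopole-quadrupole solution with $M>0$.}
\label{table}
\end{table}

\section{Conclusions}
\label{sec:con}

We have expressed the potential of every static axisymmetric vacuum solution
with finitely many Geroch moments as the single integral (\ref{main}). The other
metric function follows by a quadrature. This supplies the integral
representation asked for in \cite{BH} and sums the MQ series of \cite{HM}.

The three physical conditions examined in \cite{FQS} for particular metrics
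could then be examined for the whole class. All these solutions are
asymptotically flat, and elementary flat on both half-axes. Apart from the
Schwarzschild metric, each is singular along all of its inner arcs. For the MQ
solution the singularity lies on the curve (\ref{surface}), which identifies the
region that an interior solution has to cover. The global structure changes at
$Q/M^3=-2/45$ and $196/1215$. Neither transition occurs in a truncation of the
series in $Q$, although the first takes place at a rather small oblateness.

We have not analyzed the countably many exceptional boundary points, where
$f'=0$ or $\mu\in\{0,1/2\}$. There the curvature may depend on the direction of
approach. The stationary case also remains open, since our construction relies
on the linearity of the equation for $\psi$.

\appendix

\section{The function $\psi$ near the boundary}
\label{app:boundary}

For $v=\bar u$, the arguments of $\kappa$ in (\ref{main}) are
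$a=f(\sigma)-z+i\rho$ and $b=2i\rho$. The parameter
$m=1-b/a=(f(\sigma)-\zeta)/(f(\sigma)-\bar\zeta)$ satisfies $|m|<1$. The function
\[
{\cal E}(m)=2{\bf K}(m)-\ln\frac{16}{1-m}
\]
is bounded in the unit disc and tends to zero as $m\to1$ \cite[\S19.12]{DLMF}. In
terms of it,
\be
\label{Isplit}
I=\frac1\pi\int_0^u\frac{g(\sigma)}{\sqrt a}
\left[\ln\frac8\rho+\ln a-\frac{i\pi}2+{\cal E}(m)\right]d\sigma\ ,\qquad 0<\arg a<\pi\ .
\ee

Near a point of a boundary arc, choose the last part of the path to be
$f(\sigma)=z+iy$, with $y$ decreasing from a small fixed $y_0$ to $\rho$. On this
part $a=i(y+\rho)$ and $g/f'$ is bounded. On the rest of the path $|a|$ is bounded
below, and near $\sigma=0$ the factor $g/\sqrt a$ is bounded and $\ln a$ is
integrable. It follows that
\[
\int_0^u g\,a^{-1/2}d\sigma=V(z)+O(\sqrt\rho)\ .
\]
On the last part of the path, the remaining terms of (\ref{Isplit}) are dominated
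by a multiple of $y^{-1/2}(1+|\ln y|)$. Moreover, ${\cal E}\to0$ pointwise along
the whole path. Hence, locally uniformly in $z$,
\be
\label{Ilimit}
I=\frac{V(z)}\pi\ln\frac8\rho+\frac1\pi\int_0^{u(z)}\frac{w}{\sqrt{H_z}}
\left[\ln\big(f(\sigma)-z\big)-\frac{i\pi}2\right]d\sigma+o(1)\ .
\ee
Twice the imaginary part of this expression is (\ref{boundary}). The function $V$
is analytic because $u(z)$ is a simple root of $H_z$.

For the real arcs we can move the path onto the real axis, where $H_z>0$ between
$0$ and $u(z)$. Then $V$ is real and $\mu=0$. On $(0,u_+)$ we also have
$f(\sigma)>z$ along the path, so the logarithm in (\ref{Ilimit}) is real and
$\psi_0=-V$.

\section{The Kretschmann scalar in the unbounded sectors}
\label{app:ends}

For large $R_0$, the part of $D$ with $|f|>R_0$ consists of a half-neighborhood
of $u=0$ and $d-1$ unbounded sectors. Each is mapped conformally onto
$\{R>R_0,\ \rho>0\}$. In a sector, with $\zeta'=f(\sigma)$, Eq.~(\ref{fprime}) gives
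\[
g\,d\sigma=\pm A\,\big(1+o(1)\big)\,\zeta'^{-1/2}d\zeta'\qquad(\zeta'\to\infty)\ .
\]
Evaluate (\ref{main}) at the point of the sector where $f=\Lambda\zeta$, and let
$\Lambda\to+\infty$. By (\ref{kbound}), a fixed initial part of the path
contributes $O(\Lambda^{-1/2})$. In the remaining part put $\zeta'=\Lambda x$.
Homogeneity of $\kappa$ and dominated convergence give
\[
I\ \longrightarrow\ \pm A\int_0^\zeta x^{-1/2}\,\kappa(x-\bar\zeta,\zeta-\bar\zeta)\,dx\ ,
\]
locally uniformly for $\Im\zeta>0$.

The limit of $\psi$ is therefore harmonic and scale invariant, so it has the form
$\beta\ln\tan(\theta/2)+{\rm const}$. To find $\beta$, apply the estimate of
Appendix \ref{app:boundary} to the limiting integral at $z>0$. The role of $V$ is
played by $\pm A\int_0^zx^{-1/2}(x-z)^{-1/2}dx=\mp i\pi A$. Thus $\beta=\pm2A$ and
$\beta^2>2$.

The derivatives of these harmonic functions converge as well. At fixed $\theta$,
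it follows that $\psi$ stays bounded, $\rho\psi_\rho\to\beta\cos\theta$ and
$\rho\psi_z\to-\beta\sin\theta$. Hence
\[
R\,\partial_R\gamma=\rho^2(\psi_\rho^2-\psi_z^2)+2\rho z\,\psi_\rho\psi_z\to-\beta^2\ ,
\qquad
\rho^2\left(\frac{\psi_\rho}\rho-\psi_\rho^2-\psi_z^2\right)\to\beta(\cos\theta-\beta)\ne0\ .
\]
Thus $e^\gamma=R^{-\beta^2+o(1)}$, and (\ref{Kbound}) gives (\ref{Kend}). The
proper length and the light travel time along the ray are both of the form
$\int^\infty R^{-\beta^2+o(1)}dR$, which is finite.

\section{The rod and the radius of convergence}
\label{app:rod}

We use the following consequence of $W'=2uw^2$. If $w$ vanishes to order
$\ell\ge0$ at a critical point $u_*$ of $f$, then $1-W$ and $f'$ vanish there to
order $2\ell+1$. Therefore
\be
\label{order}
\left|\frac{w}{1-W}\right|\ \sim\ C\,|f(u)-f(u_*)|^{-1/2}\qquad(u\to u_*)\ ,\quad C>0\ .
\ee

Consider the MQ solution with $d=1$, and let $u(\zeta)$ be the inverse of
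$f|_D$. For $\Im\zeta>0$, define
\[
U(\zeta)=\int_{\zeta+i\infty}^{\zeta}\frac{g(u(\zeta'))}{f'(u(\zeta'))}\,
\frac{d\zeta'}{\sqrt{\zeta'-\zeta}}\ .
\]
Since $g/f'=O(|\zeta'|^{-3/2})$ at infinity, $U$ is holomorphic and
$U=O(1/|\zeta|)$. By (\ref{order}), it grows at most logarithmically at finitely
many points of $[-L,L]$. Elsewhere it is continuous up to the real axis, with
boundary values $V(z)$. These are real for $|z|>L$ and have imaginary part
$-\pi\mu$ for $|z|<L$. Schwarz reflection and Cauchy's formula then give
\[
U(\zeta)=\int_{-L}^L\frac{\mu(z')\,dz'}{\zeta-z'}\ .
\]
The two sides of (\ref{rod}) thus agree on the half-axis $z>L$, and hence
everywhere.

Now let $k>0$, and let $z$ be slightly less than $L$. Write
$H_z=(\sigma-u)(\sigma-\bar u)G_z(\sigma)$, where $u=u(z)$ is close to $u_+$. Then
$G_L(u_+)=u_+f''(u_+)=w(u_+)^2$, and $w(u_+)=k>0$. In (\ref{V}), integrate along
the real axis up to $\Re u$, which gives a real contribution, and then vertically
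down to $u$. The vertical part is
\[
-i\,\big(1+o(1)\big)\int_0^{|\Im u|}\frac{dy}{\sqrt{|\Im u|^2-y^2}}\ \longrightarrow\ -\frac{i\pi}2\ .
\]
Hence $\mu\to1/2$ as $z\to L$. The same holds at $-L$ by reflection symmetry.

It remains to determine $R_c$ for arbitrary $q\neq0$. Let $u(\zeta)$ be the branch
of $f^{-1}$ that vanishes at infinity. Equation (\ref{BH}) can be written as
\be
\label{Phi}
\Phi(\zeta)\equiv\sum_{n=0}^\infty\frac{(2n+1)!!}{2^nn!}\frac{a_n}{\zeta^n}
=(2\zeta u)^{3/2}\,\frac{w(u)}{1-W(u)}\ .
\ee
The factor multiplying $a_n$ grows like $\sqrt n$, so $R_c$ is also the radius of
convergence of this series. The function $\Phi$ is holomorphic in any region
$|\zeta|>R$ in which $u(\zeta)$ is holomorphic. By (\ref{order}), it is unbounded
whenever $u(\zeta)$ approaches a critical point, which happens as $\zeta$
decreases to $L$. If $d=1$, then $u(\zeta)$ extends by reflection to the
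complement of $[-L,L]$, and so $R_c=L$.

If $d=3$, then $u(\zeta)$ is holomorphic in the upper half-plane cut along the
segments from $0$ to $\zeta_c$ and to $-\bar\zeta_c$. It extends by reflection
across the real half-lines $|\zeta|>L$. It must branch at the tip of at least one
cut, since otherwise it would be single valued in the whole half-plane and $d$
would be one. Therefore $R_c=\max(L,|\zeta_c|)$.

To compare these two numbers, we square the critical value in (\ref{crit}). With
$\chi=k\omega$ and $\omega^3=1$,
\[
f^2=\frac{40k^3-64+15k^4\omega+9k^5\omega^2}{75(k^3-1)}\ .
\]
It follows that
\[
L^4-|\zeta_c|^4=\frac{9k^4B(k)}{75^2(k^3-1)^2}\ ,\qquad
B(k)=45k^5+(40k^3-64)(3k+5)\ .
\]
Clearly $B>0$ for $k>5/3$, and $B<0$ for $-5/3\le k<0$. For $k<-5/3$,
\[
B=5k^3\left[(3k+4)^2+24\right]-192k-320<120k^3-192k<0\ .
\]
Hence $R_c=L$ for $k>5/3$, and $R_c=|\zeta_c|$ for $k<0$. Finally, (\ref{crit})
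gives $|u_c|^2=3/(|k-1|S)$ and
$|3\chi^2+4\chi+8|^2=9k^4-12k^3-8k^2-32k+64$, which yields (\ref{Rc}).

\begin{thebibliography}{99}

\bibitem{Geroch} R. Geroch, J. Math. Phys. {\bf 11}, 2580 (1970).

\bibitem{Hansen} R. O. Hansen, J. Math. Phys. {\bf 15}, 46 (1974).

\bibitem{FQS} F. Frutos-Alfaro, H. Quevedo and P. S\'anchez, \emph{Comparison of
vacuum static quadrupolar metrics}, arXiv:1704.06734.

\bibitem{MMR} I. M. Mej\'{\i}a, V. S. Manko and E. Ruiz, \emph{On the simplest
static and stationary vacuum quadrupolar metrics}, arXiv:1909.09952.

\bibitem{HM} J. L. Hern\'andez-Pastora and J. Mart\'{\i}n, Gen. Rel. Grav.
{\bf 26}, 877 (1994).

\bibitem{BH} T. B\"ackdahl and M. Herberthson, \emph{Static axisymmetric
space-times with prescribed multipole moments}, Class. Quantum Grav. {\bf 22},
1607 (2005), arXiv:gr-qc/0502012.

\bibitem{Herb04} M. Herberthson, Class. Quantum Grav. {\bf 21}, 5121 (2004).

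\bibitem{Back07} T. B\"ackdahl, Class. Quantum Grav. {\bf 24}, 2205 (2007),
arXiv:gr-qc/0612043.

\bibitem{Herb09} M. Herberthson, \emph{Static spacetimes with prescribed
multipole moments; a proof of a conjecture by Geroch}, arXiv:0906.4247.

\bibitem{HP13} J. L. Hern\'andez-Pastora, \emph{Linearized multipole solutions
and their representation}, arXiv:1309.2454.

\bibitem{HPH} J. L. Hern\'andez-Pastora and L. Herrera, \emph{Event horizon of
the monopole-quadrupole solution: geometric and thermodynamic properties},
arXiv:1110.2002.

\bibitem{HP19} J. L. Hern\'andez-Pastora, \emph{A quadrupolar generalization of
the Erez-Rosen coordinates}, arXiv:1905.10066.

\bibitem{Israel} W. Israel, Phys. Rev. {\bf 164}, 1776 (1967).

\bibitem{Szekeres} P. Szekeres, J. Math. Phys. {\bf 13}, 286 (1972).

\bibitem{HE} I. Hauser and F. J. Ernst, J. Math. Phys. {\bf 30}, 872 (1989).

\bibitem{Weyl} H. Weyl, Ann. Phys. (Leipzig) {\bf 54}, 117 (1917).

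\bibitem{DLMF} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical
Functions} (Cambridge University Press, 2010).

\end{thebibliography}

\end{document}
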